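\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\uu}{\mathbf u}
\newcommand{\mm}{\mathbf m}
\newcommand{\ff}{\mathbf f}
\newcommand{\bg}{\mathbf g}
\newcommand{\ww}{\mathbf w}
\newcommand{\zz}{\mathbf z}
\newcommand{\Str}{\mathbf S}
\newcommand{\D}{\mathrm D}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Rz}{\mathcal R}
\newcommand{\mj}{m_{\mathrm j}}
\newcommand{\mr}{m_{\mathrm r}}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Viscous Flows with Singular Pressure Laws]{Viscous Flows with Singular Pressure Laws: Existence of Weak Solutions for Hard-Sphere Gases and Quasi-Incompressible Mixtures}
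\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The compressible Navier--Stokes system with constant viscosities is studied for pressure laws $p$ that blow up at a maximal density $\rho^*$. For $p\sim(\rho^*-\rho)^{-\beta}$, global weak solutions were known if $\beta>5/2$ in three dimensions and $\beta>2$ in two. Here, existence is proven in both dimensions under the condition $\int^{\rho^*}\!\sqrt{|p|}=\infty$. This covers every $\beta\ge2$, in particular the Percus--Yevick virial law for hard spheres and the scaled particle law for hard disks. The same criterion yields weak solutions, free of defect measures, for a quasi-incompressible mixture model with inertia, diffusion and phase transition. The proof rests on a new estimate which shows that the potential of the momentum is square integrable with the pressure as weight.
\end{abstract}

\maketitle

\section{Introduction}

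The density of a gas of hard particles cannot exceed a packing limit, and the density of a mixture of two incompressible liquids lies between those of its constituents. In both cases, the constraint is enforced by a pressure which is singular at the extreme densities. The energy, however, controls only a primitive of such a pressure. Approximate pressures may therefore concentrate, and then their limit is no longer a function of the density. This work addresses the question of how strong the singularity has to be in order to exclude concentration.

\medskip
\noindent\textbf{Background.}
For pressures of polynomial growth, global weak solutions to the compressible Navier--Stokes system are due to Lions \cite{Lions} and Feireisl et al.\ \cite{FNP,F02}; see \cite[Section~2]{BJ} for an overview. Singular laws $p(\rho)\sim(\rho^*-\rho)^{-\beta}$ were treated by Feireisl \& Zhang \cite{FZ} for $\beta\geq3$. Feireisl, Lu \& M\'alek \cite{FLM} observed that a quasi-incompressible mixture can be written as a compressible fluid with singular pressure, and they obtained existence for $\beta>5/2$ in three dimensions. Restrictions of this kind also enter the analysis of congested flows \cite{PZ} and of inflow--outflow problems \cite{CNY}.

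To the best of our knowledge, $\beta>5/2$ in three dimensions and $\beta>2$ in two are the weakest conditions available for constant viscosities. They admit the Carnahan--Starling law \cite{CS}, where $\beta=3$. They exclude the equations of state with a double pole, such as the Percus--Yevick virial law for hard spheres \cite{Thiele} and the scaled particle law for hard disks \cite{HFL}. In normalized units, these read
\begin{equation}\label{eq:examples}
p(\rho)=\rho\,\frac{1+2\rho+3\rho^2}{(1-\rho)^2}\qquad\text{and}\qquad p(\rho)=\frac{\rho}{(1-\rho)^2}.
\end{equation}
For mixtures with a logarithmic singularity, Druet \cite{Druet} constructed solutions whose pressure contains a defect measure.

The same difficulty occurs in quasi-incompressible diffuse interface models. Abels \cite{Abels} avoided singular potentials by strengthening the gradient energy. Abels, Garcke \& Wittmann \cite{AGW} allowed for them in a quasi-stationary version of the phase transition model of Aki et al.\ \cite{Aki}. For a model with inertia and gradient energy on the torus, Fei et al.\ \cite{FFLW} recently handled a class of singular potentials by tail estimates.

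\medskip
\noindent\textbf{The two models of interest.}
Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a bounded domain, let $T\in(0,\infty)$ be arbitrary, and put $Q=(0,T)\times\Omega$. The viscous stress is $\Str(\D\uu)=2\nu\D\uu+\eta\Div\uu\,\mathbf I$, where $\D\uu$ is the symmetric part of $\nabla\uu$.

\textit{Model I:} The density $\rho$ and the velocity $\uu$ of a barotropic fluid under a body force $\ff$ satisfy
\begin{equation}\label{eq:I}
\begin{aligned}
\partial_t\rho+\Div(\rho\uu)&=0&&\text{in }Q,\\
\partial_t(\rho\uu)+\Div(\rho\uu\otimes\uu)-\Div\Str(\D\uu)+\nabla p(\rho)&=\rho\ff&&\text{in }Q,\\
\uu&=0&&\text{on }(0,T)\times\partial\Omega,\\
(\rho,\rho\uu)|_{t=0}&=(\rho_0,\mm_0)&&\text{in }\Omega.
\end{aligned}
\end{equation}
The pressure is singular at a maximal density $\rho^*$, and possibly also at a minimal density $\rho_*>0$.

\textit{Model II:} Consider two incompressible liquids with specific densities $\tilde\rho_+\neq\tilde\rho_-$, and let $\varphi$ be the difference of their volume fractions. The model of \cite{Aki}, with inertia but without gradient energy, reads
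\begin{equation}\label{eq:II}
\begin{aligned}
\partial_t(\rho\uu)+\Div(\rho\uu\otimes\uu)-\Div\Str(\D\uu)+\nabla\lambda&=-\nabla\big(\varphi F'(\varphi)-F(\varphi)\big),\\
\partial_t\rho+\Div(\rho\uu)&=0,\\
\partial_t\varphi+\Div(\varphi\uu)&=c_+^2(\mj\Delta\omega-\mr\omega),\\
\omega&=F'(\varphi)+\alpha\lambda
\end{aligned}
\end{equation}
in $Q$, with $\uu=0$ and $\mj\partial_{\mathbf n}\omega=0$ on the boundary and initial values $(\uu_0,\varphi_0)$. Here, $\lambda$ is the pressure, $\omega$ a chemical potential, $F$ the free energy density, and $\mj$, $\mr$ are the mobilities for diffusion and phase transition. As in \cite{AGW},
\[
\rho=b_++b_-\varphi,\qquad b_\pm=\tfrac12(\tilde\rho_+\pm\tilde\rho_-),\qquad c_+=\tilde\rho_+^{-1}+\tilde\rho_-^{-1},\qquad \alpha=-b_-/b_+.
\]
For $\mr=0$, this is a mixture of the type studied in \cite{FLM}.

\medskip
\noindent\textbf{Main results.}
The decisive hypothesis, \ref{A4} below, is that $\sqrt{|p|}$ is \emph{not} integrable near the singular densities. No upper bound and no power-like behavior of $p$ are required.

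\begin{theorem}\label{thm:I}
Assume \ref{A1}--\ref{A5} and let $\ff\in L^\infty(Q)^d$. Then \eqref{eq:I} has a weak solution in the sense of Definition~\ref{def:I}. With $M$ the mean value of $\rho_0$, it satisfies
\begin{equation}\label{eq:extra}
\int_0^T\!\!\int_K|p(\rho)|\,\Big|\int_M^{\rho}\sqrt{|p(s)|}\,\mathrm ds\Big|<\infty\qquad\text{for all compact }K\subset\Omega.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:II}
Assume \ref{A1}, \ref{A2} and \ref{A6}. Let $\uu_0\in L^2(\Omega)^d$, and let $\varphi_0\colon\Omega\to(-1,1)$ be measurable with $F(\varphi_0)\in L^1(\Omega)$. Then \eqref{eq:II} has a weak solution in the sense of Definition~\ref{def:II}.
\end{theorem}

Theorem~\ref{thm:I} applies to all $\beta\geq2$ and thus to both laws in \eqref{eq:examples}. Theorem~\ref{thm:II} applies to $F\sim(1-\varphi^2)^{-\gamma}$ for all $\gamma\ge1$, whereas $\beta>5/2$ corresponds to $\gamma>3/2$. The range $1\le\beta<2$, which contains the van der Waals law, is \emph{not} covered and remains open. For $\beta<1$, existence for all finite energy data is false, see Remark~\ref{rem:non}.

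The starting point of the proof resembles an idea in \cite[Section~6]{AGW}, which goes back to \cite{Abels}. There, the pressure is not controlled by the energy. It is recovered from the momentum equation, tested with gradients, as a very weak solution of a Laplace problem, and the bound for the singular term follows from it. In the presence of inertia, the same test functions lead to an evolution equation. Up to localization, it reads
\[
\partial_t\Phi+p(\rho)=\text{controlled terms},\qquad\Phi=\Delta^{-1}\Div(\rho\uu).
\]
This relation is classical, see \cite{Lions,VK}. Multiplying it by $b(\rho)$ gives the usual pressure estimate, whose critical term is $\int_Q\Phi\,\rho b'(\rho)\Div\uu$. If $b=-\log(\rho^*-\rho)$ and $d=3$, H\"older's inequality with $\Phi\in L^{10}$ and $\Div\uu\in L^2$ calls for $(\rho^*-\rho)^{-1}\in L^{5/2}$. This is the origin of the exponent $5/2$.

The new step is to multiply first by $\Phi^2$, with the sign of the pressure. Since $\Phi^2\partial_t\Phi$ is a time derivative, we obtain a bound for $|p(\rho)|\Phi^2$ in $L^1$. The critical term is then controlled by the Cauchy--Schwarz inequality whenever $|b'|\le\sqrt{|p|}$, and \ref{A4} says precisely that such a $b$ can be unbounded. Nonlinear functions of $\Phi$ and $\rho$ were used by Vaigant \& Kazhikhov \cite{VK} for a different purpose, namely density bounds in two dimensions. Once concentration is excluded, we follow the effective viscous flux method of \cite{Lions,FNP}.

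\medskip
\noindent\textbf{Outline.}
Section~\ref{sec:prelim} collects notation, assumptions and known results. The pressure estimates and the resulting compactness theorem are established in Section~\ref{sec:pressure}, and Theorem~\ref{thm:I} is deduced in Section~\ref{sec:I}. In Section~\ref{sec:reform}, Model II is rewritten as a perturbation of Model I, which leads to the proof of Theorem~\ref{thm:II} in Section~\ref{sec:II}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $L^qL^r$ for $L^q(0,T;L^r(\Omega))$, and similarly for Sobolev spaces; another spatial domain is indicated in brackets. The symbol $C_{\mathrm w}([0,T];X)$ stands for weakly continuous functions, and $\mean{\cdot}$ for the mean value over $\Omega$. We put $Q_t=(0,t)\times\Omega$ and $K_T=(0,T)\times K$. For a compact interval $I$, the point of $I$ closest to $s$ is denoted by $[s]_I$.

On compactly supported fields in $\R^d$, the operator $\Delta^{-1}\Div$ is the convolution with the gradient of the Newtonian kernel. The operators $\Rz_{ij}=\partial_i\partial_j\Delta^{-1}$ are symmetric and bounded on $L^q(\R^d)$ for $1<q<\infty$, and $\Rz:\mathbf A=\sum_{i,j}\Rz_{ij}A_{ij}$.

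\subsection{General Assumptions}

\begin{enumerate}[label=\textup{(A\arabic*)},itemsep=0.5ex]
\item\label{A1} $\Omega\subset\R^d$, $d\in\{2,3\}$, is a bounded domain of class $C^3$.
\item\label{A2} The viscosities are constants with $\nu>0$ and $\eta\ge-2\nu/d$. We set $\sigma=2\nu+\eta>0$.
\item\label{A3} Either $J=[0,\rho^*)$ with $0<\rho^*<\infty$, or $J=(\rho_*,\rho^*)$ with $0<\rho_*<\rho^*<\infty$. The pressure satisfies $p\in C^1(J)$ and $p'\ge-\kappa$ for some $\kappa\geq0$. The endpoints which do not belong to $J$ are called \emph{singular}.
\item\label{A4} The integral $\int\sqrt{|p(s)|}\,\mathrm ds$ diverges at each singular endpoint.
\item\label{A5} The function $\rho_0\colon\Omega\to\overline J$ is measurable, $M\coloneqq\mean{\rho_0}$ lies in the interior of $J$, and the energy $E(\rho_0,\mm_0)$ defined in \eqref{eq:E} is finite.
\item\label{A6} In Model II, $\mj,\mr\ge0$ are constants with $\mj+\mr>0$. Moreover, $F\in C^2((-1,1))$, $F''$ is bounded from below, and $\int\sqrt{|F'|}$ diverges at both $-1$ and $1$.
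\end{enumerate}

For $s\in J$, we introduce
\[
\pi(s)=p(s)-p(M)+\kappa(s-M),\quad H(s)=s\int_M^s\frac{\pi(z)}{z^2}\,\mathrm dz,\quad B(s)=\int_M^s\sqrt{|\pi(z)|}\,\mathrm dz,
\]
where $H(0)=|\pi(0)|$ if $0\in J$. The function $\pi$ is nondecreasing with $\pi(M)=0$. Hence $\pi B\ge0$, and $H$ is convex with minimum $H(M)=0$. Monotonicity and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:B}
|B(s)|\le\rho^*\sqrt{|\pi(s)|},\qquad B(s)^2\le\rho^*\int_M^s\pi(z)\,\mathrm dz\le C\big(1+H(s)\big).
\end{equation}
For the last inequality, note that $\pi$ is bounded on $[0,M]$ if $0\in J$. By \ref{A4}, the functions $|B|$, $|\pi|$ and $H$ tend to infinity at the singular endpoints. The energy is
\begin{equation}\label{eq:E}
E(\rho,\mm)=\int_\Omega\frac{|\mm|^2}{2\rho}+P(\rho),\qquad P(s)=H(s)-\kappa s\log s,
\end{equation}
where $P$ is extended to $\overline J$ by its limits. On $\{\rho=0\}$, the kinetic term is $0$ if $\mm=0$ and $\infty$ otherwise. Since mass is conserved, $P$ may be replaced by any solution of $sP''=p'$.

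\subsection{Preliminary Results}

For a pressure field $\mathsf p$ and a force $\bg$, the weak forms of the balance laws are
\begin{gather}
\int_Q\rho(\partial_t\xi+\uu\cdot\nabla\xi)=-\int_\Omega\rho_0\,\xi(0),\label{eq:mass}\\
\int_Q\rho\uu\cdot\partial_t\ww+\big(\rho\uu\otimes\uu-\Str(\D\uu)\big):\nabla\ww+\mathsf p\Div\ww+\bg\cdot\ww=-\int_\Omega\mm_0\cdot\ww(0)\label{eq:mom}
\end{gather}
for all $\xi\in C_0^\infty([0,T)\times\R^d)$ and $\ww\in C_0^\infty([0,T)\times\Omega)^d$. The energy inequality is
\begin{equation}\label{eq:energy}
E\big(\rho(t),(\rho\uu)(t)\big)+\int_{Q_t}\Str(\D\uu):\D\uu\le E(\rho_0,\mm_0)+\int_{Q_t}\bg\cdot\uu.
\end{equation}
By \ref{A2}, the dissipation is a nonnegative quadratic form, and it is at least $\nu\int_{Q_t}|\nabla\uu|^2$ for $\uu\in L^2H_0^1$.

\medskip
\noindent\textbf{Regular pressure laws.}
We use the following case of the existence theorem in \cite{F02} and \cite[Chapter~7]{F04}.

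\begin{proposition}\label{prop:classical}
Assume \ref{A1} and \ref{A2}. Let $\tilde p\in C^1([0,\infty))$ satisfy $as^5-c\le\tilde p'(s)\le s^5/a+c$ for some $a,c>0$. Let $\ff\in L^\infty(Q)^d$ and $0\le\rho_0\in L^6(\Omega)$, and let the initial kinetic energy be finite. Then there exist $0\le\rho\in L^\infty L^6$ and $\uu\in L^2H^1_0$ which satisfy \eqref{eq:mass}, \eqref{eq:mom} and, for almost all $t$, \eqref{eq:energy}. Here, $\mathsf p=\tilde p(\rho)$, $\bg=\rho\ff$, and the energy is formed with a solution of $s\tilde P''=\tilde p'$.
\end{proposition}

\noindent\textbf{Renormalization.}
For the next result, see \cite{DL} and \cite[Chapter~6]{NS}.

\begin{lemma}\label{lem:DL}
Let $0\le\rho\in L^\infty L^6$ and $\uu\in L^2H_0^1$ satisfy \eqref{eq:mass}. Then $\rho\in C([0,T];L^1(\Omega))$, $\mean{\rho(t)}=\mean{\rho_0}$, and
\begin{equation}\label{eq:renorm}
\int_Qb(\rho)(\partial_t\xi+\uu\cdot\nabla\xi)-\big(\rho b'(\rho)-b(\rho)\big)\Div\uu\;\xi=-\int_\Omega b(\rho_0)\xi(0)
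\end{equation}
for all $\xi$ as above and all $b\in C([0,\infty))\cap C^1((0,\infty))$ which are affine for large arguments and satisfy $sb'(s)\to0$ as $s\to0$.
\end{lemma}

\noindent\textbf{Two linear tools.}
On a bounded Lipschitz domain $\Omega'$, the Bogovski\u{\i} operator $\mathcal B$ maps mean-free functions in $L^q(\Omega')$ boundedly to $W_0^{1,q}(\Omega')^d$ for $1<q<\infty$. It satisfies $\Div\mathcal Bw=w$, and $\norm{\mathcal B\Div\mathbf v}_{L^q}\le C\norm{\mathbf v}_{L^q}$ for compactly supported $\mathbf v$; see \cite[Section~III.3]{Galdi}. We also need \cite[Lemma~3.4]{FNP}:

\begin{lemma}\label{lem:comm}
Let $v_n\rightharpoonup v$ in $L^{q_1}(\R^d)$ and $w_n\rightharpoonup w$ in $L^{q_2}(\R^d)$, where $q_1,q_2\in(1,\infty)$ and $\frac1r=\frac1{q_1}+\frac1{q_2}<1$. Then $v_n\Rz_{ij}w_n-w_n\Rz_{ij}v_n\rightharpoonup v\Rz_{ij}w-w\Rz_{ij}v$ in $L^r(\R^d)$.
\end{lemma}

\section{Pressure Estimates and Compactness}\label{sec:pressure}

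Throughout this section, \ref{A1}--\ref{A5} are in force, and $I$ denotes a compact subinterval of $J$ which contains $M$. We consider a sequence $(\rho_n,\uu_n)$ with the following properties.

\begin{enumerate}[label=\textup{(S\arabic*)},itemsep=0.5ex]
\item\label{S1} There are nondecreasing functions $\pi_n\colon[0,\infty)\to[-\infty,\infty]$ such that, for every $I$, we have $\pi_n=\pi$ on $I$ for all large $n$.
\item\label{S2} $\rho_n\ge0$, and $(\rho_n,\uu_n)$ satisfies \eqref{eq:mass} and \eqref{eq:mom} with a force $\bg_n$ and the pressure $\mathsf p_n=\pi_n(\rho_n)-\kappa\rho_n$. This pressure belongs to $L^1(K_T)$ for all compact $K\subset\Omega$.
\item\label{S3} There is a constant $\Lambda$ such that
\[
\norm{\rho_n}_{L^\infty L^6}+\norm{\sqrt{\rho_n}\uu_n}_{L^\infty L^2}+\norm{\uu_n}_{L^2H_0^1}+\norm{\bg_n}_{L^2L^2}\le\Lambda
\]
for all $n$, and, for every $I$, $\norm{H([\rho_n]_I)}_{L^\infty L^1}\le\Lambda$ for all large $n$.
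\end{enumerate}

The constants $C$ below never depend on $n$ or $I$. By H\"older's inequality and $H^1\hookrightarrow L^6$,
\begin{equation}\label{eq:basic}
\norm{\rho_n\uu_n}_{L^\infty L^{12/7}\cap L^2L^3}+\norm{\rho_n\uu_n\otimes\uu_n}_{L^1L^2\cap L^2L^{4/3}}\le C.
\end{equation}
We fix a nondecreasing $\Theta\in C^1([0,\infty))$ which is constant for large arguments and equals the identity on $[0,\rho^*]$. Since $H(s)\to\infty$ as $s\to\rho^*$, property \ref{S3} implies
\begin{equation}\label{eq:excess}
\operatorname*{ess\,sup}_{t}\big|\{\rho_n(t)\ge\rho^*\}\big|\to0,\qquad\norm{\Theta(\rho_n)-\rho_n}_{L^\infty L^2}\to0.
\end{equation}
We also fix $\varepsilon>0$ with $[M-2\varepsilon,M+2\varepsilon]$ in the interior of $J$. Time cut-offs $\theta\in C_0^\infty(0,T)$ are always taken with $0\le\theta\le1$ and $\norm{\theta'}_{L^1}\le2$. Estimates which are uniform in $\theta$ then hold on all of $(0,T)$.

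\subsection{A Bound in $L^1$}

The first estimate is of a known type, cf.\ \cite{FZ,FLM}.

\begin{lemma}\label{lem:L1}
For every compact $K\subset\Omega$, the sequence $\pi_n(\rho_n)$ is bounded in $L^1(K_T)$.
\end{lemma}

\begin{proof}
Choose a Lipschitz domain $\Omega'\Subset\Omega$ and $\psi\in C_0^\infty(\Omega')$ with $0\le\psi\le1$ and $\psi=1$ on $K$. Set $a_n(t)=\int_\Omega\psi\Theta(\rho_n(t))/\int_\Omega\psi$. By \eqref{eq:excess} and $\mean{\rho_n}=M$, we have $|a_n-M|\le\varepsilon$ for large $n$, provided that $\int_\Omega(1-\psi)$ was chosen small enough. Distinguishing the cases $|s-M|\le2\varepsilon$ and $|s-M|>2\varepsilon$, we find
\begin{equation}\label{eq:sign}
\pi_n(s)\big(\Theta(s)-a_n\big)\ge\varepsilon|\pi_n(s)|-C.
\end{equation}
The function $w_n=\psi(\Theta(\rho_n)-a_n)$ is uniformly bounded and mean-free. By \eqref{eq:renorm}, it satisfies $\partial_tw_n=-\Div(\psi\Theta(\rho_n)\uu_n)+k_n$, where
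\[
k_n=\Theta(\rho_n)\uu_n\cdot\nabla\psi-\psi\big(\rho_n\Theta'(\rho_n)-\Theta(\rho_n)\big)\Div\uu_n-a_n'\psi
\]
is mean-free. This last fact bounds $a_n'$ in $L^2(0,T)$, so that $k_n$ is bounded in $L^2L^2$. Hence $\zz_n=\mathcal Bw_n$, extended by zero, is bounded in $L^\infty W^{1,4}\hookrightarrow L^\infty(Q)$, and $\partial_t\zz_n$ is bounded in $L^2L^2$.

As $\Div\zz_n$ is bounded, mollification shows that $\theta\zz_n$ is admissible in \eqref{eq:mom}. We obtain
\begin{align*}
\int_Q\theta\,\mathsf p_nw_n=&-\int_Q\theta'\rho_n\uu_n\cdot\zz_n\\
&-\int_Q\theta\Big(\rho_n\uu_n\cdot\partial_t\zz_n+\big(\rho_n\uu_n\otimes\uu_n-\Str(\D\uu_n)\big):\nabla\zz_n+\bg_n\cdot\zz_n\Big).
\end{align*}
The right-hand side is bounded by \ref{S3} and \eqref{eq:basic}. Now \eqref{eq:sign} gives the claim.
\end{proof}

\subsection{The Potential of the Momentum}

Fix a smooth domain $U\Subset\Omega$ and $\chi\in C_0^\infty(\Omega)$ with $\chi=1$ near $\overline U$. We define
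\[
\Phi_n=\Delta^{-1}\Div(\chi\rho_n\uu_n).
\]
By \eqref{eq:basic}, $\Phi_n$ is bounded in $L^\infty W^{1,12/7}(U)$ and in $L^2W^{1,3}(U)$. We use the embeddings $W^{1,12/7}\hookrightarrow L^4$ and $W^{1,6/5}\hookrightarrow L^2$, together with $\norm{\Phi^3}_{W^{1,6/5}}\le C\norm{\Phi}_{L^4}^2\norm{\Phi}_{W^{1,3}}$, to infer
\begin{equation}\label{eq:Phi}
\norm{\Phi_n}_{L^\infty L^4(U)}+\norm{\nabla\Phi_n}_{L^2L^3(U)}+\norm{\Phi_n^3}_{L^2L^2(U)}\le C.
\end{equation}

\begin{lemma}\label{lem:pot}
Almost everywhere in $U_T$, it holds
\begin{gather}
\partial_t\Phi_n+\uu_n\cdot\nabla\Phi_n+\mathsf p_n=N_n,\label{eq:evol}\\
N_n\coloneqq\sigma\Div\uu_n+\uu_n\cdot\nabla\Phi_n-\Rz:(\chi\rho_n\uu_n\otimes\uu_n)+h_n,\notag
\end{gather}
where $h_n$ is bounded in $L^1H^1(U)$. In particular, $N_n$ is bounded in $L^1L^2(U)$.
\end{lemma}

\begin{proof}
We drop the index $n$. Multiplication of the momentum equation by $\chi$ gives, in the sense of distributions on $(0,T)\times\R^d$,
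\[
\partial_t(\chi\rho\uu)+\Div(\chi\rho\uu\otimes\uu)+\nabla(\chi\mathsf p)-\Div\Str(\D(\chi\uu))=\mathbf r+\chi\bg,
\]
where
\[
\mathbf r=(\rho\uu\otimes\uu+\mathsf p\mathbf I)\nabla\chi+\chi\Div\Str(\D\uu)-\Div\Str(\D(\chi\uu)).
\]
The second derivatives of $\uu$ cancel in $\mathbf r$. Thus $\mathbf r$ is supported in $\operatorname{supp}\nabla\chi$ and, by Lemma~\ref{lem:L1}, bounded in $L^1(Q)$.

We apply $\Delta^{-1}\Div$, that is, we test with gradients of Newtonian potentials. Since $\Div\Div\Str(\D\mathbf v)=\sigma\Delta\Div\mathbf v$, this yields \eqref{eq:evol} with
\begin{equation}\label{eq:h}
h=\Delta^{-1}\Div(\mathbf r+\chi\bg).
\end{equation}
The support of $\mathbf r$ has positive distance from $\overline U$, whence $\norm{h(t)}_{H^1(U)}\le C(\norm{\mathbf r(t)}_{L^1}+\norm{\bg(t)}_{L^2})$. The bound for $N$ follows from \eqref{eq:basic}, \eqref{eq:Phi} and $\uu\in L^2L^6$.
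\end{proof}

\begin{lemma}\label{lem:identity}
Let $b\in C^1([0,\infty))$ be constant for large arguments, let $G\in C^1(\R)$ have a bounded derivative, and let $\Psi\in C_0^\infty(U_T)$. Then
\begin{align}\label{eq:identity}
\int_Q\Psi\,\mathsf p_n\,b(\rho_n)G'(\Phi_n)={}&\int_Q\Psi\,N_n\,b(\rho_n)G'(\Phi_n)+\int_Qb(\rho_n)G(\Phi_n)(\partial_t\Psi+\uu_n\cdot\nabla\Psi)\notag\\
&-\int_Q\Psi\,G(\Phi_n)\big(\rho_nb'(\rho_n)-b(\rho_n)\big)\Div\uu_n.
\end{align}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:pot}, $\Phi_n\in W^{1,1}(U_T)$. So the chain rule applies to $\xi=\Psi G(\Phi_n)$, and we have $\partial_t\xi\in L^1(Q)$ and $\xi\in L^2H^1$. The functions $b$ and $sb'(s)-b(s)$ are bounded, hence $\xi$ is admissible in \eqref{eq:renorm} by mollification. Inserting \eqref{eq:evol} gives \eqref{eq:identity}.
\end{proof}

\subsection{Weighted Estimates}

The following proposition is the core of this work.

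\begin{proposition}\label{prop:weighted}
Let $\psi\in C_0^\infty(U)$ with $0\le\psi\le1$. There is a constant $C$, independent of $I$, such that
\begin{align}
\limsup_{n\to\infty}\int_Q\psi\,|\pi_n(\rho_n)|\,\Phi_n^2&\le C,\label{eq:w1}\\
\limsup_{n\to\infty}\int_Q\psi\,\pi_n(\rho_n)\,B([\rho_n]_I)&\le C.\label{eq:w2}
\end{align}
\end{proposition}

\begin{proof}
We use \eqref{eq:identity} twice with $\Psi=\theta\psi$. The part $-\kappa\rho_n$ of $\mathsf p_n$ is moved to the right-hand side. This replaces $N_n$ by $\tilde N_n=N_n+\kappa\rho_n$, which is still bounded in $L^1L^2(U)$. All norms below are taken over $U$.

For \eqref{eq:w1}, let $b$ be nondecreasing with $b(M)=0$, $b=-1$ on $[0,M-\varepsilon]$ and $b=1$ on $[M+\varepsilon,\infty)$. Then $\pi_nb\ge|\pi_n|-C$ for large $n$. For $k\in\mathbb N$, define $G$ by $G(0)=0$ and $G'(s)=\min\{s^2,k\}$, so that $|G(s)|\le|s|^3$. The right-hand side of \eqref{eq:identity} is at most
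\[
C\Big(\norm{\tilde N_n}_{L^1L^2}\norm{\Phi_n}^2_{L^\infty L^4}+\norm{\theta'}_{L^1}\norm{\Phi_n}^3_{L^\infty L^3}+\norm{\Phi_n^3}_{L^2L^2}\norm{\uu_n}_{L^2H^1}\Big).
\]
By \eqref{eq:Phi}, this is bounded independently of $n$, $k$ and $\theta$. Letting $k\to\infty$ and $\theta\to1$ proves \eqref{eq:w1}.

For \eqref{eq:w2}, take a continuous $\zeta\colon J\to[0,1]$ with $\zeta=1$ on $I$ and support in a compact interval $I'\subset J$. Extend $\zeta\sqrt{|\pi|}$ by zero and set
\[
b(s)=\int_M^s\zeta(z)\sqrt{|\pi(z)|}\,\mathrm dz,\qquad G(s)=s.
\]
Then $|B([s]_I)|\le|b(s)|\le|B([s]_{I'})|$, and these three functions have the sign of $s-M$. For large $n$, we have $\pi_n=\pi$ on $I'$, and so $|\pi([s]_{I'})|\le|\pi_n(s)|$ by monotonicity. Therefore, \eqref{eq:B} and \ref{S3} imply
\[
|sb'(s)-b(s)|\le2\rho^*\sqrt{|\pi_n(s)|},\qquad\norm{b(\rho_n)}_{L^\infty L^2}\le C.
\]
The first two terms on the right-hand side of \eqref{eq:identity} are at most
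\[
C\norm{b(\rho_n)}_{L^\infty L^2}\Big(\norm{\tilde N_n}_{L^1L^2}+\norm{\Phi_n}_{L^\infty L^4}\big(\norm{\theta'}_{L^1}+\norm{\uu_n}_{L^2L^6}\big)\Big)\le C.
\]
The third one is at most
\[
2\rho^*\int_Q\psi\,|\Phi_n|\sqrt{|\pi_n(\rho_n)|}\,|\Div\uu_n|\le2\rho^*\Big(\int_Q\psi\,|\pi_n(\rho_n)|\Phi_n^2\Big)^{1/2}\norm{\Div\uu_n}_{L^2L^2},
\]
which is bounded by \eqref{eq:w1}. Letting $\theta\to1$, we arrive at \eqref{eq:w2}.
\end{proof}

\begin{lemma}\label{lem:equi}
For every compact $K\subset\Omega$, the sequence $\pi_n(\rho_n)$ is equi-integrable on $K_T$. More precisely,
\begin{equation}\label{eq:tail}
\lim_{I\uparrow J}\ \limsup_{n\to\infty}\int_{K_T\cap\{\rho_n\notin I\}}|\pi_n(\rho_n)|=0.
\end{equation}
\end{lemma}

\begin{proof}
Choose $U\supset K$ and $\psi=1$ on $K$. Given $\ell>0$, assumption \ref{A4} shows that every sufficiently large $I$ satisfies $|B([s]_I)|\ge\ell$ for all $s\in[0,\infty)\setminus I$. By \eqref{eq:w2}, the limit superior in \eqref{eq:tail} is then at most $C/\ell$. On $\{\rho_n\in I\}$, the functions $\pi_n(\rho_n)=\pi(\rho_n)$ are uniformly bounded for large $n$. The finitely many remaining members of the sequence are integrable by \ref{S2}.
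\end{proof}

\subsection{Passage to the Limit}

\begin{theorem}\label{thm:compact}
Along a subsequence, $\bg_n\rightharpoonup\bg$ in $L^2L^2$, $\uu_n\rightharpoonup\uu$ in $L^2H_0^1$, and
\begin{alignat*}{2}
\rho_n&\to\rho&\quad&\text{in }C_{\mathrm w}([0,T];L^6(\Omega))\text{ and in }L^2(Q),\\
\rho_n\uu_n&\to\rho\uu&&\text{in }C_{\mathrm w}([0,T];L^{12/7}(\Omega))\text{ and in }C([0,T];H^{-1}(\Omega)),\\
\pi_n(\rho_n)&\to\pi(\rho)&&\text{in }L^1(K_T)\text{ for all compact }K\subset\Omega.
\end{alignat*}
The limit satisfies $\rho\in J$ a.e.\ in $Q$, the equations \eqref{eq:mass} and \eqref{eq:mom} with $\mathsf p=p(\rho)$, and \eqref{eq:extra}.
\end{theorem}

\begin{proof}
\textit{Step 1: Weak limits.} Overlines denote weak limits in $L^1$. The fluxes in \eqref{eq:mass}, \eqref{eq:renorm} and \eqref{eq:mom} are equi-integrable on the sets $K_T$; for the pressure, this is Lemma~\ref{lem:equi}. By the Arzel\`a--Ascoli theorem, $\rho_n$, $\Theta(\rho_n)$ and $\rho_n\uu_n$ converge in $C_{\mathrm w}([0,T];L^q(\Omega))$ with $q=6$, $q=12$ and $q=12/7$, respectively. By \eqref{eq:excess}, the first two limits coincide, and $0\le\rho\le\rho^*$.

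These Lebesgue spaces embed compactly into $H^{-1}(\Omega)$, so all three sequences converge in $C([0,T];H^{-1}(\Omega))$. Together with $\uu_n\rightharpoonup\uu$ in $L^2H_0^1$, this gives
\[
\overline{\rho\uu}=\overline{\Theta(\rho)\uu}=\rho\uu,\qquad\overline{\rho\uu\otimes\uu}=\rho\uu\otimes\uu.
\]
Thus $(\rho,\uu)$ satisfies \eqref{eq:mass}, and \eqref{eq:mom} with the weak limit $\overline{\mathsf p}$ of $\mathsf p_n$.

Let $Y=Y_{t,x}$ be the Young measure generated by $\rho_n$. It is concentrated on $J$, because of \ref{S3} and the blow-up of $H$. In particular, its barycenter $\rho$ lies in $J$. By \eqref{eq:tail}, $\pi_n(\rho_n)-\pi([\rho_n]_I)$ is small in $L^1(K_T)$ when first $I$ and then $n$ is large. Hence $\overline{\mathsf p}=\int(\pi(s)-\kappa s)\,\mathrm dY$, and
\begin{equation}\label{eq:cov}
\overline{\mathsf p\,\Theta(\rho)}-\overline{\mathsf p}\,\rho=\int\big(p(s)-p(\rho)\big)(s-\rho)\,\mathrm dY\ge-\kappa V,\qquad V\coloneqq\int(s-\rho)^2\,\mathrm dY.
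\end{equation}

\textit{Step 2: The effective viscous flux.} We write \eqref{eq:identity} with $b=\Theta$ and $G(s)=s$. With $\Theta_n=\Theta(\rho_n)$ and $\mathbf v_n=\chi\rho_n\uu_n$, the symmetry of $\Rz_{ij}$ yields
\begin{align*}
\int_Q\Psi(\mathsf p_n-\sigma\Div\uu_n)\Theta_n={}&\sum_{i,j}\int_Qu_n^i\Big(\Psi\Theta_n\Rz_{ij}v_n^j-v_n^j\Rz_{ij}(\Psi\Theta_n)\Big)+\int_Q\Psi\Theta_nh_n\\
&+\int_Q\Theta_n\Phi_n(\partial_t\Psi+\uu_n\cdot\nabla\Psi)-\int_Q\Psi\Phi_n\big(\rho_n\Theta'(\rho_n)-\Theta_n\big)\Div\uu_n.
\end{align*}
The proofs of Lemmas~\ref{lem:pot} and \ref{lem:identity} use no relation between pressure and density. Therefore, the same identity holds for $(\rho,\uu,\overline{\mathsf p})$, where $\Theta(\rho)=\rho$ and the last term vanishes. We show that the right-hand sides converge.

By Lemma~\ref{lem:comm}, the bracket in the first term converges weakly in $L^{3/2}$ for every $t$. As it is bounded in $L^\infty L^{3/2}$, it converges strongly in $L^2H^{-1}$, and the first term converges. By \eqref{eq:h}, $h_n$ converges weakly in $L^1(U_T)$ to the corresponding function for the limit. Moreover, $\Psi h_n$ is bounded in $L^1H^1_0$ and $\Theta_n\to\rho$ in $L^\infty H^{-1}$, which takes care of the second term. Finally, $\Phi_n\to\Phi$ in $C([0,T];L^2(U))$ by compact embedding. So the third term converges, and the fourth tends to zero by \eqref{eq:excess}.

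Since $U$ and $\Psi$ are arbitrary, we conclude with \eqref{eq:cov} that
\begin{equation}\label{eq:flux}
\sigma\big(\overline{\Theta(\rho)\Div\uu}-\rho\Div\uu\big)=\overline{\mathsf p\,\Theta(\rho)}-\overline{\mathsf p}\,\rho\ge-\kappa V\quad\text{a.e.\ in }Q.
\end{equation}

\textit{Step 3: Strong convergence.} The function $L(s)=s\log\rho^*+s\int_{\rho^*}^s\Theta(z)z^{-2}\,\mathrm dz$ is admissible in Lemma~\ref{lem:DL}. It satisfies $sL'-L=\Theta$, and $L(s)=s\log s$ on $[0,\rho^*]$. We use \eqref{eq:renorm} for $\rho_n$ and for $\rho$, with test functions that are constant in $\Omega$, subtract, and let $n\to\infty$. In view of \eqref{eq:flux}, we get for almost all $t$
\[
\delta(t)\coloneqq\int_\Omega\Big(\int s\log s\,\mathrm dY_{t,x}-\rho\log\rho\Big)=-\int_{Q_t}\big(\overline{\Theta(\rho)\Div\uu}-\rho\Div\uu\big)\le\frac\kappa\sigma\int_{Q_t}V.
\]
As $(s\log s)''\ge1/\rho^*$ on $(0,\rho^*]$, we have $\int_\Omega V(t)\le2\rho^*\delta(t)$. Gronwall's lemma gives $V=0$. Thus $\rho_n\to\rho$ in measure, and hence in $L^2(Q)$.

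The convergence of $\pi_n(\rho_n)$ now follows from \eqref{eq:tail}. Note that $\pi(\rho)-\kappa\rho$ and $p(\rho)$ differ by a constant. Fatou's lemma in \eqref{eq:w2}, followed by $I\uparrow J$, shows that $\pi(\rho)B(\rho)\in L^1(K_T)$. Since $p-\pi$ is bounded, this implies \eqref{eq:extra}.
\end{proof}

\section{Existence of Weak Solutions to the Model with Singular Pressure}\label{sec:I}

\subsection{Definition of Weak Solutions}

\begin{definition}\label{def:I}
A pair $(\rho,\uu)$ with
\begin{gather*}
\rho\in C([0,T];L^1(\Omega)),\quad\rho\in J\text{ a.e.\ in }Q,\quad\uu\in L^2H_0^1,\\
\rho\uu\in C_{\mathrm w}([0,T];L^2(\Omega)^d),\qquad p(\rho)\in L^1(K_T)\text{ for all compact }K\subset\Omega
\end{gather*}
is a \emph{weak solution of \eqref{eq:I}} if it satisfies \eqref{eq:mass}, \eqref{eq:mom} and, for all $t\in[0,T]$, the energy inequality \eqref{eq:energy}, where $\mathsf p=p(\rho)$ and $\bg=\rho\ff$.
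\end{definition}

By \eqref{eq:energy}, the state at time $T$ satisfies \ref{A5} again. Weak solutions on consecutive intervals can therefore be concatenated, and Theorem~\ref{thm:I} also yields solutions on $[0,\infty)$.

\begin{remark}\label{rem:non}
Some condition on the singularity is necessary. If $p$ is integrable near $\rho^*$, then $P(\rho^*)<\infty$. So there are finite energy data with $\rho_0=\rho^*$ on a ball, $\mm_0=\rho_0\uu_0$, $\uu_0\in C_0^\infty(\Omega)^d$, and $\Div\uu_0<0$ on this ball. Let $0\le\psi\not\equiv0$ be a test function supported in the ball. A weak solution would satisfy
\[
0\ge\frac1t\int_\Omega(\rho(t)-\rho^*)\psi=\frac1t\int_{Q_t}\rho\uu\cdot\nabla\psi\ \xrightarrow{t\to0}\ -\rho^*\int_\Omega\psi\Div\uu_0>0,
\]
which is impossible. Thus, existence for all finite energy data requires $\int^{\rho^*}\!p=\infty$. We do not know whether this weaker condition is sufficient.
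\end{remark}

\subsection{Proof of Theorem \ref{thm:I}}

Choose continuous functions $\zeta_n\colon J\to[0,1]$ with compact support in $J$ such that, for every compact $I\subset J$, we have $\zeta_n=1$ on $I$ for large $n$. Extend $\zeta_n\pi'$ by zero to $[0,\infty)$ and set
\[
\pi_n(s)=\int_M^s\zeta_n(z)\pi'(z)\,\mathrm dz+(s-\rho^*)_+^6,\qquad H_n(s)=s\int_M^s\frac{\pi_n(z)}{z^2}\,\mathrm dz.
\]
Then \ref{S1} holds. The function $H_n$ is convex with minimum $H_n(M)=0$, and $|\pi_n|\le|\pi|$ on $J$. Consequently,
\begin{equation}\label{eq:Hn}
H_n\le H\ \text{ on }J,\qquad H_n(s)\ge cs^6-C,\qquad H_n(s)\ge H([s]_I)\ \text{ for large }n,
\end{equation}
where $c,C>0$ do not depend on $n$, and $I\subset J$ is any compact interval containing $M$.

Proposition~\ref{prop:classical} applies to $\tilde p(s)=\pi_n(s)-\kappa s$ with $\tilde P(s)=H_n(s)-\kappa s\log s$. It provides pairs $(\rho_n,\uu_n)$ which satisfy \ref{S2} with $\bg_n=\rho_n\ff$, and
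\begin{multline}\label{eq:energy_n}
\int_\Omega\Big(\frac12\rho_n|\uu_n|^2+H_n(\rho_n)-\kappa\rho_n\log\rho_n\Big)(t)+\int_{Q_t}\Str(\D\uu_n):\D\uu_n\\
\le E(\rho_0,\mm_0)+\int_{Q_t}\rho_n\ff\cdot\uu_n
\end{multline}
for almost all $t$. Here, we used $\rho_0\in J$ a.e.\ and the first inequality in \eqref{eq:Hn}. The second one gives $\kappa s\log s\le\frac12H_n(s)+C$, and conservation of mass gives $\int_\Omega\rho_n|\ff\cdot\uu_n|\le C+\int_\Omega\rho_n|\uu_n|^2$. Hence \ref{S3} follows from Gronwall's lemma and \eqref{eq:Hn}.

Theorem~\ref{thm:compact} now yields a limit $(\rho,\uu)$ which satisfies \eqref{eq:mass}, \eqref{eq:mom} and \eqref{eq:extra}, with $\mathsf p=p(\rho)$ and $\bg=\rho\ff$. By Lemma~\ref{lem:DL}, $\rho\in C([0,T];L^1(\Omega))$. Since $\rho\le\rho^*$, the momentum belongs to $L^\infty L^2$ and is therefore weakly continuous in $L^2$. Only the energy inequality is left to prove.

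\subsection{Energy Inequality}\label{sub:energy}

Along a further subsequence, $\rho_n(t)\to\rho(t)$ in $L^2(\Omega)$ for almost all $t$. For such $t$, the integral of $\rho_n\log\rho_n$ converges, and \eqref{eq:Hn} shows that
\[
\liminf_{n\to\infty}\int_\Omega H_n(\rho_n(t))\ge\sup_I\int_\Omega H([\rho(t)]_I)=\int_\Omega H(\rho(t)).
\]
The kinetic energy is convex in $(\rho,\mm)$, so it is weakly lower semicontinuous, as is the dissipation. Passing to the limit in \eqref{eq:energy_n} gives \eqref{eq:energy} for almost all $t$. The space-time integrals in \eqref{eq:energy} are continuous in $t$, and $t\mapsto E(\rho(t),(\rho\uu)(t))$ is lower semicontinuous. Hence the inequality holds for all $t\in[0,T]$, and Theorem~\ref{thm:I} is proven.\qed

\section{Reformulation of the Mixture Model}\label{sec:reform}

Following the observation in \cite{FLM}, we eliminate $\lambda$ from \eqref{eq:II}. Let $J=(\rho_*,\rho^*)$ be the open interval between $\tilde\rho_+$ and $\tilde\rho_-$, and define
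\[
\hat F(s)=F\Big(\frac{s-b_+}{b_-}\Big),\qquad p(s)=s\hat F'(s)-\hat F(s)\qquad\text{for }s\in J.
\]
Then $p'=s\hat F''$. Thus \ref{A3} follows from \ref{A6}, and we may take $P=\hat F$ in the energy. Since $\hat F''$ is bounded from below, integration of $p'=s\hat F''$ gives
\begin{equation}\label{eq:pF}
\rho_*|\hat F'|-C\le|p|\le\rho^*|\hat F'|+C.
\end{equation}
So \ref{A4} holds as well. The data $\rho_0=b_++b_-\varphi_0$ and $\mm_0=\rho_0\uu_0$ from Theorem~\ref{thm:II} satisfy \ref{A5}.

Put $q=\omega/\alpha$. As $\rho=b_+(1-\alpha\varphi)$, the last equation in \eqref{eq:II} is equivalent to
\begin{equation}\label{eq:total}
\lambda+\varphi F'(\varphi)-F(\varphi)=p(\rho)+q.
\end{equation}
The continuity equation can be written as $\partial_t\varphi+\Div(\varphi\uu)=\alpha^{-1}\Div\uu$. Given this, the equation for $\varphi$ and the boundary condition for $\omega$ amount to
\begin{equation}\label{eq:q}
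\alpha^2c_+^2\int_\Omega\big(\mj\nabla q\cdot\nabla\xi+\mr q\xi\big)=\int_\Omega\uu\cdot\nabla\xi\qquad\text{for all }\xi\in H^1(\Omega).
\end{equation}

If $\mj=0$, then $q=-(\alpha^2c_+^2\mr)^{-1}\Div\uu$, and \eqref{eq:II} becomes Model I with a larger viscosity $\eta$.

If $\mj>0$, then \eqref{eq:q} has a unique solution $q\in H^1(\Omega)$ for every $\uu\in L^2(\Omega)^d$, where we require $\mean q=0$ if $\mr=0$. The map $\mathcal K\colon\uu\mapsto\nabla q$ is linear and bounded on $L^2(\Omega)^d$, and
\begin{equation}\label{eq:K}
\int_\Omega\mathcal K\uu\cdot\uu=c_+^2\int_\Omega\big(\mj|\nabla\omega|^2+\mr\omega^2\big).
\end{equation}
In this case, \eqref{eq:II} becomes Model I with $\rho\ff$ replaced by $-\mathcal K\uu$.

\section{Existence of Weak Solutions to the Mixture Model}\label{sec:II}

\subsection{Definition of Weak Solutions}

\begin{definition}\label{def:II}
A quadruple $(\uu,\lambda,\omega,\varphi)$ with
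\begin{gather*}
\varphi\in C([0,T];L^1(\Omega)),\quad|\varphi|<1\text{ a.e.\ in }Q,\quad\uu\in L^2H_0^1,\quad\rho\uu\in C_{\mathrm w}([0,T];L^2(\Omega)^d),\\
\omega,\ \mj\nabla\omega\in L^2(Q),\qquad\lambda,\ F'(\varphi)\in L^1(K_T)\text{ for all compact }K\subset\Omega
\end{gather*}
is a \emph{weak solution of \eqref{eq:II}} if the following conditions are met. The identity $\omega=F'(\varphi)+\alpha\lambda$ holds a.e.\ in $Q$. The equations \eqref{eq:mass} and \eqref{eq:mom} hold with $\mathsf p=\lambda+\varphi F'(\varphi)-F(\varphi)$ and $\bg=0$. For all $\xi\in C_0^\infty([0,T)\times\R^d)$,
\begin{equation}\label{eq:phase}
\int_Q\varphi(\partial_t\xi+\uu\cdot\nabla\xi)-c_+^2\big(\mj\nabla\omega\cdot\nabla\xi+\mr\omega\xi\big)=-\int_\Omega\varphi_0\,\xi(0).
\end{equation}
Finally, for all $t\in[0,T]$ and with $P=\hat F$,
\begin{equation}\label{eq:energy_II}
E\big(\rho(t),(\rho\uu)(t)\big)+\int_{Q_t}\Str(\D\uu):\D\uu+c_+^2\big(\mj|\nabla\omega|^2+\mr\omega^2\big)\le E(\rho_0,\mm_0).
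\end{equation}
\end{definition}

\subsection{Proof of Theorem \ref{thm:II}}

If $\mj=0$, the claim follows from Theorem~\ref{thm:I} and Section~\ref{sec:reform}. The additional viscous dissipation then equals $c_+^2\mr\omega^2$.

Let $\mj>0$. We introduce a delay $\tau=T/n$ in the term $\mathcal K\uu$. Let $\mathcal M_n$ denote extension by zero, followed by spatial mollification at scale $1/n$. We define $(\rho_n,\uu_n)$ successively on the intervals $[k\tau,(k+1)\tau]$ by Theorem~\ref{thm:I}, with the force
\[
\ff_n(t)=0\ \text{ for }t\le\tau,\qquad\ff_n(t)=-\frac{\mathcal M_n\mathcal K\uu_n(t-\tau)}{\rho_n(t-\tau)}\ \text{ for }t>\tau.
\]
At each step, this force is known from the previous one. It is bounded, because $\rho_n\ge\rho_*$ and hence $\uu_n\in L^\infty L^2$.

The concatenated pair is a weak solution on $[0,T]$, and $\bg_n=\rho_n\ff_n$ satisfies $\norm{\bg_n(t)}_{L^2}\le C\norm{\uu_n(t-\tau)}_{L^2}$ for $t>\tau$. Therefore, \eqref{eq:energy} gives
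\[
E\big(\rho_n(t),(\rho_n\uu_n)(t)\big)+\nu\int_{Q_t}|\nabla\uu_n|^2\le E(\rho_0,\mm_0)+C\int_{Q_t}|\uu_n|^2.
\]
The energy is at least $\frac{\rho_*}2\norm{\uu_n(t)}_{L^2}^2-C$, so Gronwall's lemma yields uniform bounds. Thus \ref{S1}--\ref{S3} hold, where $\pi_n=\pi$ is extended by $-\infty$ and $+\infty$ to the left and to the right of $J$.

Let $(\rho,\uu)$ be the limit given by Theorem~\ref{thm:compact}. Since $\rho_n\uu_n\to\rho\uu$ in $L^2H^{-1}$, we have $\int_Q\rho_n|\uu_n|^2\to\int_Q\rho|\uu|^2$. Together with $\sqrt{\rho_n}\uu_n\rightharpoonup\sqrt\rho\,\uu$ and $\rho_n\ge\rho_*$, this shows that $\uu_n\to\uu$ in $L^2(Q)$. By the continuity of translations, the delayed functions $\rho_n(\cdot-\tau)$ and $\uu_n(\cdot-\tau)$, extended by zero for $t<\tau$, also converge to $\rho$ and $\uu$ in $L^2(Q)$. Consequently,
\[
\bg_n\to-\mathcal K\uu\quad\text{in }L^2(Q).
\]
Hence $(\rho,\uu)$ satisfies \eqref{eq:mass} and \eqref{eq:mom} with $\mathsf p=p(\rho)$ and $\bg=-\mathcal K\uu$. The continuity in time and the energy inequality \eqref{eq:energy} follow as in Section~\ref{sec:I}.

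It remains to return to the original variables. We define $q(t)$ by \eqref{eq:q} and set
\[
\varphi=\frac{\rho-b_+}{b_-},\qquad\omega=\alpha q,\qquad\lambda=\frac{\omega-F'(\varphi)}{\alpha}.
\]
Then $\omega\in L^2H^1$, and $F'(\varphi),\lambda\in L^1(K_T)$ by \eqref{eq:pF}. The momentum equation follows from \eqref{eq:total}, equation \eqref{eq:phase} from \eqref{eq:mass} and \eqref{eq:q}, and inequality \eqref{eq:energy_II} from \eqref{eq:energy} and \eqref{eq:K}.\qed

\end{document}
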